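# A Short Proof of the Convergence Rates for Bootstrapping after Cross-Validation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chetverikov and Sørensen (2025) choose the penalty of an $\ell_1$-penalized M-estimator by applying the Gaussian multiplier bootstrap to cross-validated residuals, and they show that the resulting estimator attains the usual $\ell_1$ and $\ell_2$ rates. We give a short, self-contained proof of this theorem. The main step shows that the rescaled maximum of the score exceeds a single bootstrap draw by at most a stochastically bounded amount, and it takes only a Lindeberg comparison of two expected maxima. The proof uses no high-dimensional central limit theorem, anti-concentration inequality or bootstrap consistency theorem. It also removes one of the three original growth conditions and weakens another.

## 1 Introduction

The accuracy of an $\ell_1$-penalized estimator depends on a penalty level whose ideal value is unknown. Bootstrapping after cross-validation (BCV), due to Chetverikov and Sørensen (2025, henceforth CS), selects this level from the data for a large class of convex losses. In this paper we give an elementary proof of their main result, Theorem 4.1 of CS.

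Let $(X_i,Y_i)$, $i=1,\dots,n$, be independent copies of $(X,Y)\in\mathcal X\times\mathcal Y$, where $\mathcal X\subseteq\mathbb R^p$. Given a loss $m:\mathbb R\times\mathcal Y\to\mathbb R$, the target is
$$
\theta_0=\operatorname*{argmin}_{\theta\in\Theta}\mathrm E[m(X^\top\theta,Y)].
$$
The $\ell_1$-penalized M-estimators based on a subsample $I\subseteq\{1,\dots,n\}$ form the set
$$
\widehat\Theta_I(\lambda):=\operatorname*{argmin}_{\theta\in\Theta}\Big\{\frac1{|I|}\sum_{i\in I}m(X_i^\top\theta,Y_i)+\lambda\|\theta\|_1\Big\}.
$$
We drop the subscript for the full sample. Write $U_i:=m_1'(X_i^\top\theta_0,Y_i)$ for the *residual*, where $m_1'$ is the derivative in the first argument, and $S_n:=n^{-1}\sum_iU_iX_i$ for the *score*. The estimator behaves well when $\lambda$ is at most of order $\sqrt{\ln(pn)/n}$ and exceeds $c\|S_n\|_\infty$ for some constant $c>1$. BCV estimates the residuals by cross-validation, computes a bootstrap $(1-\alpha)$-quantile $\widehat Q$ for $\|S_n\|_\infty$, and sets $\lambda=c_0\widehat Q$ with $c_0>1$ and $\alpha\to0$.

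Because $c_0$ may be arbitrarily close to one, symmetrization, which loses a constant factor, cannot show that this penalty is large enough. CS prove instead that the bootstrap consistently estimates the distribution of $\|S_n\|_\infty$. They do so through the central limit theorem for rectangles of Chernozhukov, Chetverikov and Kato (2017), Gaussian anti-concentration, and the bootstrap theory in Belloni et al. (2018).

Much less is needed. Since $\alpha\to0$, the quantile $\sqrt n\,\widehat Q$ diverges, so the factor $c_0$ absorbs any bounded error. Let $T:=\sqrt n\|S_n\|_\infty$, and let $T_e$ and $T_{e'}$ be two bootstrap draws of $T$ computed with the true residuals. We show that
$$
\mathrm E[T\vee T_e]\leqslant\mathrm E[T_{e'}\vee T_e]+O(1).\tag{1.1}
$$
Both expectations are expected maxima of sums of independent vectors, and the two sums have the same first and second moments. One Taylor expansion therefore proves (1.1). Subtracting $\mathrm E[T_e]$ gives
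$$
\mathrm E[(T-T_e)_+]\leqslant\mathrm E[(T_{e'}-T_e)_+]+O(1),
$$
and the right-hand side is bounded by the Gaussian Poincaré inequality. Finally, a bootstrap draw exceeds its own $(1-\alpha)$-quantile with probability at most $\alpha$. At no point do we approximate a distribution function or estimate a covariance matrix.

The other two parts of the proof are shortened as well. We localize the penalized estimator on a single $\ell_1$ ball, and we treat all cross-validation folds with a single quadratic lower bound. From the literature we take only the four textbook inequalities stated in Appendix B.

Our ingredients have clear precedents. Deng (2020) showed that inflating a bootstrap quantile by a constant factor eases the approximation problem for maxima. His results on inflation concern the empirical bootstrap and multipliers that match third moments, which Gaussian multipliers generally do not. Studying a resampling scheme through two unconditional replicates goes back to Hoeffding (1952); see Bücher and Kojadinovic (2019) for the bootstrap. Applying Lindeberg's replacement method to the log-sum-exp function follows Chatterjee (2005), and our control of its weights follows Chernozhukov, Chetverikov and Kato (2013). We have not seen these ideas combined as in (1.1). Much sharper Gaussian approximations are now available (Chernozhukov, Chetverikov, Kato and Koike, 2026), but the present theorem does not need them.

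The bound for a given penalty in Section 2 is a version of arguments in van de Geer (2008), Belloni and Chernozhukov (2011) and Negahban et al. (2012), and we claim no novelty for it. In the cross-validation step, we borrow from CS the comparison with one good grid point, the union bound over the grid, and the shrinking of fold estimators toward $\theta_0$. Bootstrap penalty choices for the linear model appear in Chernozhukov, Chetverikov and Kato (2013) and Lederer and Vogt (2021).

Section 2 states the assumptions on the model and bounds the error for a given penalty. Section 3 analyzes the BCV penalty and states the main result, Theorem 3.1. Appendix A contains the proofs.

### Notation

The distribution of $(X,Y)$, including $p$, may vary with $n$, while constants may not. We take $n\geqslant3$ and $p\geqslant2$, and write $[k]:=\{1,\dots,k\}$. The symbols $\mathbb E_I$ and $\mathbb E_n$ denote averages over $i\in I$ and $i\in[n]$. We write $a_n\lesssim b_n$ if $a_n/b_n$ is bounded, and $a_n\lesssim_{\mathrm P}b_n$ if it is bounded in probability. The abbreviation "w.p.a.1" means with probability approaching one. We set
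$$
\kappa_n:=\ln(pn),\qquad\eta_n:=\sqrt{\kappa_n/n},\qquad Z_i:=U_iX_i,\qquad S_I:=\mathbb E_I[Z_i],
$$
and use $U$ and $Z$ for generic copies. As in CS, minimizers are assumed to exist. Statements about non-measurable suprema are understood in outer probability.

## 2 Bounds on Estimation Error

The first four assumptions are Assumptions 3.1–3.6 of CS. For $\delta\in\Theta-\theta_0$, define the loss increment and the excess risk by
$$
f_\delta(x,y):=m(x^\top\theta_0+x^\top\delta,y)-m(x^\top\theta_0,y),\qquad\mathcal E(\theta_0+\delta):=\mathrm E[f_\delta(X,Y)].
$$

**Assumption 2.1 (Parameter Space and Loss).** The set $\Theta\subseteq\mathbb R^p$ is convex and has $\theta_0$ in its interior. Each $m(\cdot,y)$ is convex. For every $\theta\in\Theta$, $m(X^\top\theta,Y)$ is integrable and $m_1'(X^\top\theta,Y)$ exists almost surely.

**Assumption 2.2 (Margin).** For constants $c_M\in(0,1]$ and $c_M'\in(0,\infty]$, we have $\mathcal E(\theta_0+\delta)\geqslant c_M\|\delta\|_2^2$ whenever $\delta\in\Theta-\theta_0$ and $\|\delta\|_2\leqslant c_M'$.

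**Assumption 2.3 (Local Loss).** The following hold for constants $c_L\in(0,\infty]$, $C_L\geqslant1$ and $r\in(4,\infty)$, a non-random sequence $B_n\geqslant1$, and a function $L:\mathcal X\times\mathcal Y\to[1,\infty)$.

1. For every $(x,y)$, the map $t\mapsto m(x^\top\theta_0+t,y)$ is $L(x,y)$-Lipschitz on $[-c_L,c_L]$. Moreover, $\max_j\mathrm E[L(X,Y)^2X_j^2]\leqslant C_L^2$ and $\mathrm E[L(X,Y)^r\|X\|_\infty^r]\leqslant B_n^r$.
2. If $\delta\in\Theta-\theta_0$ and $\|\delta\|_2\leqslant c_L$, then $\mathrm E[f_\delta(X,Y)^2]\leqslant C_L^2\|\delta\|_2^2$.
3. For the same $\delta$, $\mathrm E[|m_1'(X^\top(\theta_0+\delta),Y)-U|^2]\leqslant C_L^2\|\delta\|_2$.

**Assumption 2.4 (Approximate Sparsity).** For a constant $q\in[0,1]$ and a non-random sequence $s_q\geqslant1$, we have $\sum_j|\theta_{0,j}|^q\leqslant s_q$, where $0^0:=0$.

It is convenient to abbreviate
$$
s_n:=s_q\eta_n^{-q},\qquad M_n:=n^{1/r}B_n.
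$$
These play the roles of the number of relevant regressors and the size of the largest regressor in the sample.

**Assumption 2.5 (Growth).** $M_ns_n\eta_n\to0$ and $M_n^4s_n\kappa_n^4(\ln n)^2/n\lesssim1$.

Remark 3.1 shows that the growth conditions of CS imply this assumption. The next result allows a random penalty and a subsample, so it covers both the fold estimators and the final estimator.

**Theorem 2.1 (Convergence Rates: Dominating Penalty).** *Let Assumptions 2.1–2.5 hold, and let $I\subseteq[n]$ be non-random with $n\lesssim|I|$. Let $\lambda$ be a random penalty such that $\lambda\lesssim_{\mathrm P}\eta_n$ and, for some constant $c>1$, $\lambda>c\|S_I\|_\infty$ w.p.a.1. Then, uniformly over $\widehat\theta\in\widehat\Theta_I(\lambda)$,*
$$
\|\widehat\theta-\theta_0\|_2\lesssim_{\mathrm P}\sqrt{s_n}\,\eta_n,\qquad\|\widehat\theta-\theta_0\|_1\lesssim_{\mathrm P}s_n\eta_n,\qquad\mathcal E(\widehat\theta)\lesssim_{\mathrm P}s_n\eta_n^2.
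$$

## 3 Bootstrapping after Cross-Validation

We check the two conditions that Theorem 2.1 places on the penalty. Section 3.1 does so for generic residual estimates, and Section 3.2 shows that cross-validation supplies suitable ones.

### 3.1 Bootstrapping the Penalty Level

Let $e_1,\dots,e_n$ be independent standard normal variables that are independent of the data, and define
$$
T:=\Big\|\frac1{\sqrt n}\sum_{i=1}^nZ_i\Big\|_\infty,\qquad T_e:=\Big\|\frac1{\sqrt n}\sum_{i=1}^ne_iZ_i\Big\|_\infty.
$$
The following lemma replaces the Gaussian approximation theory in CS.

**Lemma 3.1 (Score versus One Bootstrap Draw).** *Under Assumptions 2.1–2.5, $\mathrm E[(T-T_e)_+]\lesssim1$.*

Given estimates $\widehat U_i$ computed from the data and a level $\alpha=\alpha_n\in(0,1)$, let
$$
\widehat Q:=(1-\alpha)\text{-quantile of }\big\|\mathbb E_n[e_i\widehat U_iX_i]\big\|_\infty\text{ given the data}.\tag{3.1}
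$$
To make $\sqrt n\,\widehat Q$ diverge, we need one non-degenerate coordinate. This is part of Assumption 4.1 of CS.

**Assumption 3.1 (Residuals).** For a constant $c_U>0$, we have $\max_j\mathrm E[U^2X_j^2]\geqslant c_U^2$.

**Lemma 3.2 (Generic Bootstrap Quantile).** *Let Assumptions 2.1–2.5 and 3.1 hold. Suppose that $\alpha\to0$, $\ln(1/\alpha)\lesssim\kappa_n$, and*
$$
M_n^2\kappa_n\,\mathbb E_n[(\widehat U_i-U_i)^2]\to0\quad\text{in probability}.\tag{3.2}
$$
*Then $\widehat Q\lesssim_{\mathrm P}\eta_n$ and, for every constant $b>1$, $\|S_n\|_\infty<b\widehat Q$ w.p.a.1.*

### 3.2 Cross-Validating Residuals

The next assumption collects Assumptions 4.2 and 4.3 of CS.

**Assumption 3.2 (Folds and Candidate Penalties).** The non-random folds $I_1,\dots,I_K$ partition $[n]$, where $K\geqslant2$ is constant and $\min_k|I_k|\geqslant c_Dn$ for a constant $c_D>0$. For constants $c_\Lambda,C_\Lambda>0$ and $a\in(0,1)$, the candidate set is
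$$
\Lambda_n=\{C_\Lambda a^l:\ l\in\{0,1,2,\dots\},\ a^l\geqslant c_\Lambda/n\}.
$$

For each $k\in[K]$ and $\lambda\in\Lambda_n$, let $\widehat\theta_k(\lambda)\in\widehat\Theta_{I_k^c}(\lambda)$ be a solution computed from the observations outside $I_k$. Choose
$$
\widehat\lambda^{\mathtt{cv}}\in\operatorname*{argmin}_{\lambda\in\Lambda_n}\sum_{k=1}^K\sum_{i\in I_k}m(X_i^\top\widehat\theta_k(\lambda),Y_i),
$$
and set
$$
\widehat U_i^{\mathtt{cv}}:=m_1'(X_i^\top\widehat\theta_k(\widehat\lambda^{\mathtt{cv}}),Y_i),\qquad i\in I_k,\ k\in[K].
$$
For a constant $c_0>1$, the *BCV penalty* is $\widehat\lambda_\alpha^{\mathtt{bcv}}:=c_0\widehat Q$, with $\widehat U_i=\widehat U_i^{\mathtt{cv}}$ in (3.1).

**Lemma 3.3 (Cross-Validated Residuals).** *Under Assumptions 2.1–2.5 and 3.2,*
$$
\mathbb E_n[(\widehat U_i^{\mathtt{cv}}-U_i)^2]\lesssim_{\mathrm P}\sqrt{s_n}\,\eta_n\ln n.
$$

These results combine to give the main theorem.

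**Theorem 3.1 (Convergence Rates: BCV Penalty).** *Let Assumptions 2.1–2.5, 3.1 and 3.2 hold, let $c_0>1$ be constant, and let $\alpha=\alpha_n\in(0,1)$ satisfy $\alpha\to0$ and $\ln(1/\alpha)\lesssim\ln(pn)$. Then*
$$
\sup_{\widehat\theta\in\widehat\Theta(\widehat\lambda_\alpha^{\mathtt{bcv}})}\|\widehat\theta-\theta_0\|_2\lesssim_{\mathrm P}\sqrt{s_q\eta_n^{2-q}}\qquad\text{and}\qquad\sup_{\widehat\theta\in\widehat\Theta(\widehat\lambda_\alpha^{\mathtt{bcv}})}\|\widehat\theta-\theta_0\|_1\lesssim_{\mathrm P}s_q\eta_n^{1-q}.
$$

**Remark 3.1 (Relation to the Original Theorem).** Theorem 4.1 of CS has the same conclusion and assumes
$$
n^{1/r}B_ns_q\eta_n^{1-q}\to0,\qquad\frac{B_n^4s_q(\ln(pn))^{5-q/2}(\ln n)^2}{n^{1-q/2-4/r}}\to0,\qquad\frac{\widetilde B_n^4\ln^7(pn)}{n}\to0,
$$
where $\widetilde B_n$ bounds fourth moments of $UX$. The first condition is $M_ns_n\eta_n\to0$. The second is $M_n^4s_n\kappa_n^5(\ln n)^2/n\to0$, which has one more factor $\kappa_n$ than Assumption 2.5. We do not use the third. Our other assumptions are identical to theirs or weaker, so Theorem 3.1 contains their theorem.

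For example, let $q=0$ and $\ln p\asymp n^\gamma$ with $\gamma>0$, and let $s_0$, $B_n$ and $\widetilde B_n$ be bounded. CS require $\gamma<\min\{1/7,(1-4/r)/5\}$, whereas $\gamma<(1-4/r)/4$ suffices here. ∎

**Remark 3.2 (Scope).** We show that the BCV penalty exceeds $c\|S_n\|_\infty$ w.p.a.1 for every constant $c<c_0$, which is all that the rates require. CS obtain this at $c=c_0$, together with non-asymptotic bounds on the coverage error of the bootstrap quantile. We do not reprove those intermediate results, or their separate theorems on refitting and debiasing. ∎

## Appendix A Proofs for Statements in Main Text

Throughout, put $\rho:=\min\{c_L,c_M',1\}$, $L_i:=L(X_i,Y_i)$, and
$$
v_I:=\max_j\big(\mathbb E_I[L_i^2X_{i,j}^2]\big)^{1/2}.
$$
Assumption 2.3.1 gives $|U_i|\leqslant L_i$, and hence
$$
\max_j\mathrm E[Z_j^2]\leqslant C_L^2,\qquad\mathrm E[\|Z\|_\infty^4]\leqslant B_n^4,\qquad\mathrm P(\|X\|_\infty>u)\leqslant\frac{M_n^r}{nu^r}\quad(u>0).\tag{A.1}
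$$
Since $M_n,s_q\geqslant1$, the first part of Assumption 2.5 forces $\eta_n\to0$. We may therefore take $\eta_n\leqslant1$ and $s_n\geqslant1$. Assumption 2.5 then gives
$$
s_n\eta_n\to0\qquad\text{and}\qquad B_n^4\kappa_n^4/n\lesssim1.\tag{A.2}
$$
Labels (B.1)–(B.4) refer to Appendix B.

### A.1 Proofs for Section 2

We use two lemmas, which are proved after the theorem. In both, Assumptions 2.1–2.5 hold and $I$ is non-random with $n\lesssim|I|$. Define the empirical error
$$
\epsilon_I(R):=\sup\big\{|(\mathbb E_I-\mathrm E)[f_\delta]|:\ \delta\in\Theta-\theta_0,\ \|\delta\|_1\leqslant R\big\}.
$$

**Lemma A.1 (Moments).** *We have $\mathrm E[Z]=0$, $\mathrm E[v_I^2]\lesssim1$ and $\mathrm E\|S_I\|_\infty\lesssim\eta_n$.*

**Lemma A.2 (Empirical Error).** *There is a constant $C$ such that, for every $t>0$ and every non-random sequence $R=R_n>0$ with $M_nR\to0$,*
$$
\limsup_{n\to\infty}\mathrm P(\epsilon_I(R)>tR\eta_n)\leqslant C/t.
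$$

**Proof of Theorem 2.1.** Let $J:=\{j:|\theta_{0,j}|>\eta_n\}$. Assumption 2.4 gives $|J|\leqslant s_n$ and $\sum_{j\notin J}|\theta_{0,j}|\leqslant s_n\eta_n$. The difference $|\theta_{0,j}|-|\theta_{0,j}+\delta_j|$ is at most $|\delta_j|$ for $j\in J$ and at most $2|\theta_{0,j}|-|\delta_j|$ for $j\notin J$. Summing and applying the Cauchy–Schwarz inequality, we get
$$
\|\theta_0\|_1-\|\theta_0+\delta\|_1\leqslant2\sqrt{s_n}\|\delta\|_2+2s_n\eta_n-\|\delta\|_1.\tag{A.3}
$$

Fix $t$ so large that $2\sqrt{2t^3/c_M}+2<(1-1/c)t^2$, and put $R:=t^2s_n\eta_n$. Then $M_nR\to0$, so $R\leqslant\rho$ for large $n$. We work on the event
$$
c\|S_I\|_\infty<\lambda\leqslant t\eta_n,\qquad\epsilon_I(R)\leqslant tR\eta_n.
$$
By the hypotheses and Lemma A.2, the limit inferior of its probability tends to one as $t\to\infty$.

The set
$$
\mathcal C:=\big\{\delta\in\Theta-\theta_0:\ \mathbb E_I[f_\delta]\leqslant\lambda(\|\theta_0\|_1-\|\theta_0+\delta\|_1)\big\}
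$$
is convex, and it contains both $0$ and $\widehat\Theta_I(\lambda)-\theta_0$. Convexity of the loss gives $\mathbb E_I[f_\delta]\geqslant S_I^\top\delta\geqslant-\lambda\|\delta\|_1/c$. By (A.3), every $\delta\in\mathcal C$ therefore satisfies
$$
(1-1/c)\|\delta\|_1\leqslant2\sqrt{s_n}\|\delta\|_2+2s_n\eta_n.\tag{A.4}
$$
If also $\|\delta\|_1\leqslant R$, then Assumption 2.2 and the definition of $\mathcal C$ give
$$
c_M\|\delta\|_2^2\leqslant\mathcal E(\theta_0+\delta)\leqslant\lambda R+\epsilon_I(R)\leqslant2t^3s_n\eta_n^2.\tag{A.5}
$$
Inserting (A.5) in (A.4) yields $\|\delta\|_1<R$, by the choice of $t$. Thus $\mathcal C$ has no point of $\ell_1$ norm $R$. Since $\mathcal C$ is convex and contains $0$, it lies inside the $\ell_1$ ball of radius $R$. This is the $\ell_1$ bound, and (A.5) gives the other two. ∎

**Proof of Lemma A.1.** Take any $\delta\in\Theta-\theta_0$. By convexity, $f_{\tau\delta}(X,Y)/\tau$ decreases almost surely to $Z^\top\delta$ as $\tau\downarrow0$. For $\tau\in(0,1]$, these quotients are integrable with non-negative means. Monotone convergence gives $\mathrm E[Z]^\top\delta\geqslant0$. As $\theta_0$ is interior, $\mathrm E[Z]=0$.

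For i.i.d. integrable vectors $W_i\in\mathbb R^p$, inequalities (B.2) and (B.1) give
$$
\mathrm E\|(\mathbb E_I-\mathrm E)[W_i]\|_\infty\leqslant2\sqrt{2\kappa_n/|I|}\ \mathrm E\Big[\max_j(\mathbb E_I[W_{i,j}^2])^{1/2}\Big].
$$
With $W_{i,j}=L_i^2X_{i,j}^2$, the last expectation is at most $B_n^2$ by Jensen's inequality. Hence $\mathrm E[v_I^2]\leqslant C_L^2+O(B_n^2\eta_n)\lesssim1$ by (A.2). With $W_i=Z_i$, that expectation is at most $\mathrm E[v_I]$, which proves the last claim. ∎

**Proof of Lemma A.2.** Let $\chi:=\mathbf 1\{R\|X\|_\infty\leqslant\rho\}$, with sample values $\chi_i$. By (A.1), $n\mathrm P(\chi=0)\leqslant(M_nR/\rho)^r\to0$, so all $\chi_i$ equal one w.p.a.1. For large $n$ and every $\delta$ in the supremum, Assumption 2.3.2 gives
$$
|\mathrm E[(1-\chi)f_\delta]|\leqslant C_LR\sqrt{\mathrm P(\chi=0)}\leqslant C_LR\eta_n.
$$
Therefore, w.p.a.1,
$$
\epsilon_I(R)\leqslant\sup_\delta|(\mathbb E_I-\mathrm E)[\chi f_\delta]|+C_LR\eta_n.
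$$

For $|u|\leqslant\rho L_i$, define
$$
\varphi_i(u):=\chi_i\big[m(X_i^\top\theta_0+u/L_i,Y_i)-m(X_i^\top\theta_0,Y_i)\big],
$$
and extend $\varphi_i$ as a constant beyond each endpoint. Then $\varphi_i$ is 1-Lipschitz, $\varphi_i(0)=0$, and $\chi_if_\delta(X_i,Y_i)=\varphi_i(L_iX_i^\top\delta)$ whenever $\|\delta\|_1\leqslant R$. Let $\xi_i$ be independent Rademacher signs. Applying (B.2), (B.3) and (B.1) in turn, the last two conditionally on the data, we obtain
$$
\mathrm E\sup_\delta|(\mathbb E_I-\mathrm E)[\chi f_\delta]|\leqslant4R\,\mathrm E\|\mathbb E_I[\xi_iL_iX_i]\|_\infty\leqslant4R\sqrt{2\kappa_n/|I|}\ \mathrm E[v_I].
$$
By Lemma A.1, this is at most $R\eta_n$ times a constant that does not depend on $R$. Markov's inequality completes the proof. ∎

### A.2 Proofs for Section 3.1

We need one more lemma, which is proved at the end of this subsection.

**Lemma A.3 (Comparison of Expected Maxima).** *Let $(V_i,V_i')$, $i\in[n]$, be independent pairs of random vectors in $\mathbb R^d$ such that $V_i$ and $V_i'$ have the same mean and covariance matrix. Suppose that each of these $2n$ vectors $V$ satisfies $\max_j\mathrm E|V_j|^3\leqslant\mu_3$ and $\mathrm E\|V\|_\infty^4\leqslant\mu_4$. Then, for every $\beta>0$,*
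$$
\mathrm E\max_j\sum_{i=1}^nV_{i,j}\leqslant\mathrm E\max_j\sum_{i=1}^nV_{i,j}'+\frac{\ln d}\beta+2n(10\beta^2\mu_3+\beta^3\mu_4).
$$

**Proof of Lemma 3.1.** Let $e'=(e_i')_{i\in[n]}$ be a second set of standard normal multipliers, independent of everything else. In $\mathbb R^{4p}$, define
$$
V_i:=\frac{(Z_i,\,-Z_i,\,e_iZ_i,\,-e_iZ_i)}{\sqrt n},\qquad V_i':=\frac{(e_i'Z_i,\,-e_i'Z_i,\,e_iZ_i,\,-e_iZ_i)}{\sqrt n}.
$$
Both vectors are centered, since $\mathrm E[Z]=0$. They have the same covariance matrix, since $\mathrm E[(e_i')^2]=1$ and $\mathrm E[e_i]=\mathrm E[e_ie_i']=0$. The largest coordinate of $\sum_iV_i$ is $T\vee T_e$, and that of $\sum_iV_i'$ is $T_{e'}\vee T_e$.

By (A.1) and the Cauchy–Schwarz inequality, $\mathrm E|Z_j|^3\leqslant C_LB_n^2$. Since $\mathrm E|e_i|^3\leqslant2$ and $\mathrm E[e_i^4]=3$, Lemma A.3 applies with $\mu_3=2C_LB_n^2n^{-3/2}$ and $\mu_4=6B_n^4n^{-2}$. Taking $\beta=\kappa_n$ and subtracting $\mathrm E[T_e]$ from both sides, we get
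$$
\mathrm E[(T-T_e)_+]\leqslant\mathrm E[(T_{e'}-T_e)_+]+2+\frac{40C_LB_n^2\kappa_n^2}{\sqrt n}+\frac{12B_n^4\kappa_n^3}n.
$$
The last two terms are bounded by (A.2).

Given the data, $T_e$ and $T_{e'}$ are independent and identically distributed, and $e\mapsto T_e$ is $v_{[n]}$-Lipschitz in the Euclidean norm. By (B.4) and Lemma A.1, $\mathrm E[(T_{e'}-T_e)^2]\leqslant2\mathrm E[v_{[n]}^2]\lesssim1$. The first term is therefore bounded as well. ∎

**Proof of Lemma 3.2.** Define
$$
\widehat T_e:=\sqrt n\,\|\mathbb E_n[e_i\widehat U_iX_i]\|_\infty,\qquad\widehat\sigma^2:=\max_j\mathbb E_n[\widehat U_i^2X_{i,j}^2],\qquad\Delta^2:=\max_j\mathbb E_n[(\widehat U_i-U_i)^2X_{i,j}^2].
$$
By (A.1), $\max_i\|X_i\|_\infty\lesssim_{\mathrm P}M_n$, so (3.2) gives $\kappa_n\Delta^2=o_{\mathrm P}(1)$. By (B.1), the conditional mean of $|\widehat T_e-T_e|$ given the data is at most $\sqrt{2\kappa_n}\,\Delta$. Hence $\widehat T_e-T_e=o_{\mathrm P}(1)$.

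For a coordinate $j$ attaining the maximum in Assumption 3.1, $\mathbb E_n[Z_{i,j}^2]$ has mean at least $c_U^2$ and variance at most $B_n^4/n\to0$. Minkowski's inequality thus yields
$$
c_U-o_{\mathrm P}(1)\leqslant\widehat\sigma\leqslant v_{[n]}+\Delta\lesssim_{\mathrm P}1.
$$
Given the data, $\widehat T_e$ is the largest absolute value of $p$ centered normal variables whose largest variance is $\widehat\sigma^2$. Let $\Phi$ be the standard normal distribution function. Using one coordinate for the lower bound and the union bound for the upper bound, we get
$$
\widehat\sigma\,\Phi^{-1}(1-\alpha/2)\leqslant\sqrt n\,\widehat Q\leqslant\widehat\sigma\sqrt{2\ln(2p/\alpha)}.
$$
It follows that $\widehat Q\lesssim_{\mathrm P}\eta_n$ and that $\sqrt n\,\widehat Q\to\infty$ in probability.

By the definition of a quantile, $\mathrm P(\widehat T_e>\sqrt n\,\widehat Q)\leqslant\alpha\to0$. Therefore, w.p.a.1,
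$$
\sqrt n\|S_n\|_\infty=T\leqslant\sqrt n\,\widehat Q+(T-T_e)_++|T_e-\widehat T_e|.
$$
The last two terms are bounded in probability, by Lemma 3.1 and the first paragraph. Their sum is thus smaller than $(b-1)\sqrt n\,\widehat Q$ w.p.a.1. ∎

**Proof of Lemma A.3.** Let $\psi(x):=\ln\sum_j\exp(x_j)$ and $\pi_j(x):=\exp(x_j-\psi(x))$. For $x,z\in\mathbb R^d$, put $g(t):=\psi(x+tz)$. Then $g'(t)$, $g''(t)$ and $g'''(t)$ are the mean, variance and third central moment of the numbers $z_j$ under the probabilities $\pi_j(x+tz)$. We claim that
$$
\big|g(1)-g(0)-g'(0)-\tfrac12g''(0)\big|\leqslant10\sum_j\pi_j(x)|z_j|^3+\|z\|_\infty^4.\tag{A.6}
$$
If $\|z\|_\infty\leqslant1$, then $\pi_j(x+tz)\leqslant\exp(2)\pi_j(x)$ for $t\in[0,1]$. Hence $|g'''(t)|\leqslant8\exp(2)\sum_j\pi_j(x)|z_j|^3$, and Taylor's theorem gives (A.6) because $8\exp(2)/6<10$. If $\|z\|_\infty>1$, then $0\leqslant g''\leqslant\|z\|_\infty^2$, so the left-hand side is at most $\|z\|_\infty^2/2\leqslant\|z\|_\infty^4$.

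Now fix $i$ and take $x=\beta(\sum_{l<i}V_l+\sum_{l>i}V_l')$, which is independent of $(V_i,V_i')$. The expression $g(0)+g'(0)+g''(0)/2$ is a polynomial of degree at most two in $z$, with coefficients depending only on $x$. It therefore has the same expectation at $z=\beta V_i$ as at $z=\beta V_i'$. By (A.6), independence and $\sum_j\pi_j(x)=1$,
$$
\mathrm E[\psi(x+\beta V_i)]-\mathrm E[\psi(x+\beta V_i')]\leqslant2(10\beta^3\mu_3+\beta^4\mu_4).
$$
Summed over $i$, the left-hand sides telescope to $\mathrm E[\psi(\beta\sum_iV_i)]-\mathrm E[\psi(\beta\sum_iV_i')]$. To finish, divide by $\beta$ and use $\max_jx_j\leqslant\psi(x)\leqslant\max_jx_j+\ln d$. ∎

### A.3 Proofs for Section 3.2

**Proof of Theorem 3.1.** By Lemma 3.3 and Assumption 2.5,
$$
M_n^2\kappa_n\,\mathbb E_n[(\widehat U_i^{\mathtt{cv}}-U_i)^2]\lesssim_{\mathrm P}\Big(\frac{M_n^4s_n\kappa_n^3(\ln n)^2}n\Big)^{1/2}\lesssim\kappa_n^{-1/2}\to0.
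$$
Thus (3.2) holds. Lemma 3.2 with $b=\sqrt{c_0}$ shows that $\widehat\lambda_\alpha^{\mathtt{bcv}}\lesssim_{\mathrm P}\eta_n$ and that $\widehat\lambda_\alpha^{\mathtt{bcv}}>\sqrt{c_0}\,\|S_n\|_\infty$ w.p.a.1. Now apply Theorem 2.1 with $I=[n]$ and $c=\sqrt{c_0}$. ∎

**Proof of Lemma 3.3.** Write $\delta_{k\lambda}:=\widehat\theta_k(\lambda)-\theta_0$ and $D_k(\delta):=\mathbb E_{I_k}[f_\delta]$. Let $\bar\delta_{k\lambda}$ be the Euclidean projection of $\delta_{k\lambda}$ onto the ball of radius $\rho$ around zero. It lies on the segment from $0$ to $\delta_{k\lambda}$, and hence in $\Theta-\theta_0$. The proof has three steps.

*Step 1: Validation errors.* With the convention $0/0=0$, define
$$
A_1:=\max_{k,\lambda}\frac{|D_k(\bar\delta_{k\lambda})-\mathcal E(\theta_0+\bar\delta_{k\lambda})|}{\|\bar\delta_{k\lambda}\|_2},\qquad A_2:=\max_{k,\lambda}\frac{\mathbb E_{I_k}\big[|m_1'(X_i^\top(\theta_0+\bar\delta_{k\lambda}),Y_i)-U_i|^2\big]}{\|\bar\delta_{k\lambda}\|_2}.
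$$
Each $\bar\delta_{k\lambda}$ is independent of the observations in $I_k$, so these derivatives exist almost surely. Bound each maximum by a sum, condition on $\bar\delta_{k\lambda}$ in each term, and apply parts 2 and 3 of Assumption 2.3. Since $|\Lambda_n|\lesssim\ln n$, this gives
$$
\mathrm E[A_1^2]\leqslant\frac{K|\Lambda_n|C_L^2}{c_Dn}\lesssim\eta_n^2,\qquad\mathrm E[A_2]\leqslant K|\Lambda_n|C_L^2\lesssim\ln n.
$$

*Step 2: One good candidate.* Put $u:=\eta_n+2\max_k\|S_{I_k^c}\|_\infty$. Each $I_k^c$ contains a fold, so Lemma A.1 gives $u\lesssim_{\mathrm P}\eta_n$. Also $u\geqslant n^{-1/2}$. Thus, w.p.a.1, $u\in[c_\Lambda C_\Lambda/n,\,C_\Lambda]$, and then $\Lambda_n$ contains a point of $[u,u/a]$.

Let $\lambda_*$ be the smallest such point, or $C_\Lambda$ if there is none. Theorem 2.1 applies to $\lambda_*$ with $c=2$ on each $I_k^c$. In particular, w.p.a.1, $\bar\delta_{k\lambda_*}=\delta_{k\lambda_*}$ for all $k$, and then
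$$
\max_kD_k(\delta_{k\lambda_*})\leqslant H:=\max_k\big\{\mathcal E(\theta_0+\delta_{k\lambda_*})+A_1\|\delta_{k\lambda_*}\|_2\big\}\lesssim_{\mathrm P}s_n\eta_n^2.\tag{A.7}
$$
The randomness of $\lambda_*$ causes no difficulty, because $A_1$ is a maximum over the whole grid.

*Step 3: All candidates.* On the event $A_1\leqslant c_M\rho$, which occurs w.p.a.1, every $k$ and $\lambda$ satisfy
$$
D_k(\delta_{k\lambda})\geqslant c_M\|\bar\delta_{k\lambda}\|_2^2-A_1\|\bar\delta_{k\lambda}\|_2\geqslant\frac{c_M}2\|\bar\delta_{k\lambda}\|_2^2-\frac{A_1^2}{2c_M}.\tag{A.8}
$$
Indeed, the middle expression is a lower bound for $D_k(\bar\delta_{k\lambda})$ by Assumption 2.2. This settles the case $\bar\delta_{k\lambda}=\delta_{k\lambda}$. Otherwise $\|\bar\delta_{k\lambda}\|_2=\rho$, and the lower bound is non-negative. Since $D_k$ is convex with $D_k(0)=0$, we then have $D_k(\delta_{k\lambda})\geqslant D_k(\bar\delta_{k\lambda})$.

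The choice $\widehat\lambda^{\mathtt{cv}}$ minimizes $\sum_k(|I_k|/n)D_k(\delta_{k\lambda})$ over $\Lambda_n$. Comparing it with $\lambda_*$ and using (A.7) and (A.8), we find that, w.p.a.1,
$$
\frac{c_Mc_D}2\max_k\|\bar\delta_{k\widehat\lambda^{\mathtt{cv}}}\|_2^2\leqslant H+\frac{A_1^2}{2c_M}\lesssim_{\mathrm P}s_n\eta_n^2\to0.
$$
Hence, w.p.a.1, the projection is inactive at $\widehat\lambda^{\mathtt{cv}}$ for every $k$, and
$$
\mathbb E_n[(\widehat U_i^{\mathtt{cv}}-U_i)^2]\leqslant A_2\max_k\|\bar\delta_{k\widehat\lambda^{\mathtt{cv}}}\|_2\lesssim_{\mathrm P}\sqrt{s_n}\,\eta_n\ln n.\qquad∎
$$

## Appendix B Fundamental Tools

Below, $\xi_1,\dots,\xi_N$ are independent Rademacher signs, independent of everything else.

**Maximal inequality** (Boucheron, Lugosi and Massart, 2013, Section 2.5). For non-random $w_1,\dots,w_N\in\mathbb R^p$,
$$
\mathrm E\Big\|\sum_i\xi_iw_i\Big\|_\infty\leqslant\sqrt{2\ln(2p)}\ \max_j\Big(\sum_iw_{i,j}^2\Big)^{1/2}.\tag{B.1}
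$$
The same bound holds with independent standard normal variables in place of the signs. In our applications, $\ln(2p)\leqslant\kappa_n$.

**Symmetrization** (van der Vaart and Wellner, 1996, Lemma 2.3.1). For i.i.d. $W_1,\dots,W_N$ and a class $\mathcal H$ of integrable functions,
$$
\mathrm E\sup_{h\in\mathcal H}\Big|\sum_i\big(h(W_i)-\mathrm E[h(W_i)]\big)\Big|\leqslant2\,\mathrm E\sup_{h\in\mathcal H}\Big|\sum_i\xi_ih(W_i)\Big|.\tag{B.2}
$$

**Contraction** (Ledoux and Talagrand, 1991, Theorem 4.12). If $\mathcal U\subset\mathbb R^N$ is bounded and each $\varphi_i:\mathbb R\to\mathbb R$ is 1-Lipschitz with $\varphi_i(0)=0$, then
$$
\mathrm E\sup_{u\in\mathcal U}\Big|\sum_i\xi_i\varphi_i(u_i)\Big|\leqslant2\,\mathrm E\sup_{u\in\mathcal U}\Big|\sum_i\xi_iu_i\Big|.\tag{B.3}
$$

**Gaussian Poincaré inequality** (Boucheron, Lugosi and Massart, 2013, Section 3.7). If $e$ is standard normal in $\mathbb R^N$ and $F$ is $v$-Lipschitz in the Euclidean norm, then
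$$
\operatorname{Var}(F(e))\leqslant v^2.\tag{B.4}
$$

## References

Belloni, A. and V. Chernozhukov (2011). $\ell_1$-penalized quantile regression in high-dimensional sparse models. *Annals of Statistics* 39, 82–130.

Belloni, A., V. Chernozhukov, D. Chetverikov, C. Hansen and K. Kato (2018). High-dimensional econometrics and regularized GMM. arXiv:1806.01888.

Boucheron, S., G. Lugosi and P. Massart (2013). *Concentration Inequalities*. Oxford University Press.

Bücher, A. and I. Kojadinovic (2019). A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. *Journal of Theoretical Probability* 32, 1145–1165.

Chatterjee, S. (2005). A simple invariance theorem. arXiv:math/0508213.

Chernozhukov, V., D. Chetverikov and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. *Annals of Statistics* 41, 2786–2819.

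Chernozhukov, V., D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. *Annals of Probability* 45, 2309–2352.

Chernozhukov, V., D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

Chetverikov, D. and J. R.-V. Sørensen (2025). Selecting penalty parameters of high-dimensional M-estimators using bootstrapping after cross-validation. *Journal of Political Economy*. Numbered statements refer to arXiv:2104.04716.

Deng, H. (2020). Slightly conservative bootstrap for maxima of sums. arXiv:2007.15877.

Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. *Annals of Mathematical Statistics* 23, 169–192.

Lederer, J. and M. Vogt (2021). Estimating the lasso's effective noise. *Journal of Machine Learning Research* 22. arXiv:2004.11554.

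Ledoux, M. and M. Talagrand (1991). *Probability in Banach Spaces*. Springer.

Negahban, S., P. Ravikumar, M. Wainwright and B. Yu (2012). A unified framework for high-dimensional analysis of M-estimators with decomposable regularizers. *Statistical Science* 27, 538–557.

van de Geer, S. (2008). High-dimensional generalized linear models and the lasso. *Annals of Statistics* 36, 614–645.

van der Vaart, A. and J. Wellner (1996). *Weak Convergence and Empirical Processes*. Springer.
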